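\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\state}[1]{\varphi\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Aalg}{\mathcal{A}^{\mathrm{alg}}}
\newcommand{\Fq}{\mathcal{F}_q(\mathcal{H})}
\DeclareMathOperator{\Sym}{Sym}

\title{Chaos and traces for $q$-L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Anshelevich's theorems on L\'evy processes in the $q$-Fock space, using only the way an increment acts on tensors supported at other times. First, we obtain the cyclicity of the vacuum and the chaos decomposition, with no use of set partitions. Next, we rule out normal traces by writing the identity as a weak limit of commutators, with no use of stochastic calculus. In an appendix, we show that the von Neumann algebras are factors and find their types.
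\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove directly the two structure theorems of \cite{Ans}. The first extends the chaos decomposition of Nualart and Schoutens \cite{NS} to L\'evy processes on the $q$-Fock space of Bo\.zejko and Speicher \cite{BS91}. The second says that, unless $q=0$ or the process is the $q$-Brownian motion, its von Neumann algebra carries no normal tracial state. These are Corollary~15 with Proposition~16, and Propositions~24--25, of \cite{Ans}; we refer throughout to the arXiv version. Below they are Theorems~\ref{Thm:Chaos} and~\ref{Thm:Trace}. Both are deduced from one identity: if $A$ is a polynomial in the increments over some set of times, and the tensor $\eta$ is supported off that set, then
\[
A\eta = (A\Omega) \otimes \eta .
\]
The identity itself is elementary. It is the Fock space form of the pyramidal independence of increments, for which see \cite{AnsCum,BLW}.

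The substance of the chaos decomposition is that the vacuum is cyclic for the process alone. In \cite{Ans} this comes from expanding products over extended partitions, computing all the partition-dependent stochastic measures, and inverting the resulting formula. Later Bo\.zejko and Lytvynov \cite[Proposition~3.2]{BL} treated $q=0$ by an induction over multi-indices of exponents, and the anyonic case was treated in \cite{BLW}. The argument of \cite{BL} is the closest to ours, and the idea of raising exponents one step at a time should be credited to it. Here the identity above freezes every tensor factor but one and removes all powers of $q$. What remains is an induction on one integer, whose step is one formula, the same for every $q$. The stochastic measures are not needed, and we do not compute them.

One clause of the chaos theorem has to be amended. The Parseval formula printed in \cite{Ans} omits cross terms which are present for $q \neq 0$; that a modification is required was already noted in the introduction of \cite{BLW}. We prove the exact formula, and Example~\ref{Ex:Cross} shows that the cross terms cannot be dropped.

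For the von Neumann algebra, our route is different from that of \cite{Ans}. There, It\^o integrals, a formula for $\int dX\, U\, dX$ and a law of large numbers are used to identify any normal trace with the vacuum state, and a moment computation shows that this state is not tracial. We keep only a variant of the moment computation. It gives a commutator with non-zero vacuum expectation. Translated to infinity, this commutator tends weakly to a non-zero scalar, and so no normal trace can exist. Testing a trace against weak limits goes back at least to \cite[Theorem~2.10]{BKS}, and mixing of the shift for the $q$-commutation relations is studied in \cite{DF}. Our argument also avoids a delicate step in \cite{Ans}, where continuity in the vacuum $L^2$-norm is inferred from normality. That inference is not automatic, since the vacuum turns out not to be separating for the von Neumann algebra.

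The appendix proves this last fact and answers the question, raised in \cite{Ans}, whether the algebras are always factors. The body of the paper does not depend on it.

\section{Processes on the $q$-Fock space}

\subsection{Creation, annihilation and gauge operators}
Fix $q \in (-1,1)$ and a compactly supported probability measure $\nu$ on $\R$, and put $r_{k+2} = \int x^k \,d\nu(x)$. Let
\[
\mc{H} = L^2(\R_+ \times \R,\ dt\, d\nu(x)),
\]
with inner products linear in the second argument. Intervals are bounded and of the form $[a,b) \subset \R_+$. We write $\chf{I} x^k$ for the function $\chf{I}(t) x^k$, and $\mc{D} \subset \mc{H}$ for the real span of these functions.

On $\mc{H}^{\otimes n}$, with its usual inner product $\ip{\cdot}{\cdot}_0$, let
\[
U_\sigma (h_1 \otimes \dots \otimes h_n) = h_{\sigma(1)} \otimes \dots \otimes h_{\sigma(n)},
\qquad
P_n = \sum_{\sigma \in \Sym(n)} q^{i(\sigma)} U_\sigma ,
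\]
where $i(\sigma)$ counts inversions. The operator $P_n$ is positive and invertible \cite{BS91,BS94}. Thus $\ip{\xi}{\eta}_q = \ip{\xi}{P_n \eta}_0$ is an inner product, and \emph{for each fixed $n$ the two norms are equivalent}. The space $\Fq$ is the orthogonal sum of the spaces $(\mc{H}^{\otimes n}, \ip{\cdot}{\cdot}_q)$, $n \geq 0$. Here $\mc{H}^{\otimes 0} = \mathbb{C}\Omega$, and $\Omega \otimes \eta = \eta \otimes \Omega = \eta$.

For $f \in \mc{H}$, a bounded real function $g$ of $(t,x)$, and $\eta = h_1 \otimes \dots \otimes h_n$, put
\[
a^\ast(f) \eta = f \otimes \eta, \quad
a(f) \eta = \sum_{k=1}^n q^{k-1} \ip{f}{h_k} \eta^{(k)}, \quad
p(g) \eta = \sum_{k=1}^n q^{k-1} (g h_k) \otimes \eta^{(k)},
\]
where $\eta^{(k)}$ is $\eta$ with its $k$th factor deleted. The operators $a(f)$ and $a^\ast(f)$ are mutually adjoint, of norm at most $\norm{f}/\sqrt{1-\abs{q}}$; see \cite{BS91} or \cite[Remark~1.2]{BKS}.

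The operator $p(g)$ is bounded as well. Let $R_n$ be the restriction of $p(1)$ to $\mc{H}^{\otimes n}$, so that $p(g) = (g \otimes \id) R_n$ there. Sorting permutations by $\sigma(1)$ gives
\begin{equation}
\label{Eq:P}
P_n = (\id \otimes P_{n-1}) R_n .
\end{equation}
Hence, with adjoints taken for $\ip{\cdot}{\cdot}_0$, the operator $P_n p(g) = R_n^\ast (g \otimes P_{n-1}) R_n$ is self-adjoint. So $p(g)$ is self-adjoint for $\ip{\cdot}{\cdot}_q$. Its $q$-norm on $\mc{H}^{\otimes n}$ is then its spectral radius, which is at most its $0$-norm, and so at most $\norm{g}_\infty/(1-\abs{q})$.

\begin{Defn}
For $f \in \mc{D}$, let
\[
X(f) = a^\ast(f) + a(f) + p(xf).
\]
The $q$-L\'evy process of \cite[Section~3]{Ans} has increments $X(I) = X(\chf{I})$, and its centered diagonal measures are $Y_k(I) = X(\chf{I} x^{k-1})$. The $q$-Brownian motion is the case $\nu = \delta_0$. Let $\Aalg_X \subset \Aalg_{X,\Delta}$ be the unital complex algebras generated by all $X(I)$, respectively all $Y_k(I)$, and let $\mc{A}_X \subset \mc{A}_{X,\Delta}$ be their weak closures. The vacuum state is $\state{A} = \ip{\Omega}{A\Omega}_q$.
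\end{Defn}

\begin{Lemma}
\label{Lemma:Separating}
If $A \in \Aalg_{X,\Delta}$ and $A\Omega = 0$, then $A = 0$.
\end{Lemma}

\begin{proof}
We use triangularity, as in \cite{Ans}. Choose a linear basis $\{f_i\}$ of $\mc{D}$. The words $X(f_{i_1}) \cdots X(f_{i_n})$ span the algebra. Such a word sends $\Omega$ to $f_{i_1} \otimes \dots \otimes f_{i_n}$ plus shorter tensors, so the images of $\Omega$ under distinct words are linearly independent.
\end{proof}

\subsection{Locality}
Say that a vector \emph{avoids} a set $E \subset \R_+$ if it is a linear combination of $\Omega$ and of elementary tensors all of whose factors vanish for $t \in E$.

\begin{Lemma}
\label{Lemma:Local}
Let $A$ be a polynomial in operators $X(f)$ with $f$ vanishing for $t \notin E$. If $\xi$ and $\eta$ avoid $E$, then
\[
A\eta = (A\Omega) \otimes \eta, \qquad \ip{\xi}{A\eta}_q = \state{A} \ip{\xi}{\eta}_q .
\]
\end{Lemma}

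\begin{proof}
The terms of $a(f)$ and $p(xf)$ that act on a factor of $\eta$ vanish. Hence for every tensor $\zeta$,
\begin{equation}
\label{Eq:Local}
X(f)(\zeta \otimes \eta) = (X(f)\zeta) \otimes \eta .
\end{equation}
Iterating gives the first formula. It shows that $A\eta - \state{A}\eta$ is a combination of tensors whose first factor vanishes for $t \notin E$. That factor is orthogonal to every factor occurring in $\xi$, which gives the second formula.
\end{proof}

\section{Chaos decomposition}

\begin{Prop}
\label{Prop:Cyclic}
The subspace $\Aalg_X \Omega$ is dense in $\Fq$.
\end{Prop}

\begin{proof}
Its closure $K$ is invariant under all $X(I)$. Fix $\eta \in K$. We show by induction on $k$ that
\begin{equation}
\label{Eq:Claim}
\chf{I} x^k \otimes \eta \in K \quad \text{for every interval $I$ that $\eta$ avoids.}
\end{equation}
For $k=0$ this vector is $X(I)\eta$. For the step, cut $I$ into $N$ equal intervals $J$. By \eqref{Eq:Local},
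\[
\sum_J X(J) \bigl( \chf{J} x^k \otimes \eta \bigr)
= \chf{I} x^{k+1} \otimes \eta + \abs{I} r_{k+2}\, \eta + \sum_J \chf{J} \otimes \chf{J} x^k \otimes \eta .
\]
The left-hand side is in $K$ by the induction hypothesis. The last sum has orthogonal terms, and its squared $0$-norm is $\abs{I}^2 r_{2k+2} \norm{\eta}_0^2 / N$. The lengths of its tensors do not depend on $N$, so it tends to $0$ in $\Fq$. This proves \eqref{Eq:Claim}.

Starting from $\Omega$ and applying \eqref{Eq:Claim} repeatedly, we find that $K$ contains
\[
\chf{I_1} x^{k_1} \otimes \dots \otimes \chf{I_n} x^{k_n}
\]
whenever $I_1, \dots, I_n$ are pairwise disjoint. These tensors are total in $\mc{H}^{\otimes n}$, because the diagonals of $\R_+^n$ are null sets and polynomials are dense in $L^2(\nu)$.
\end{proof}

Let $L^2(\Aalg_X, \varphi)$ be the completion of $\Aalg_X$ for $\norm{A}_2 = \norm{A\Omega}_q$. By Lemma~\ref{Lemma:Separating} and Proposition~\ref{Prop:Cyclic}, $\Omega$ is separating and cyclic for $\Aalg_X$, so $A \mapsto A\Omega$ extends to a unitary from $L^2(\Aalg_X, \varphi)$ onto $\Fq$. We identify the two spaces. In particular $\Aalg_{X,\Delta}$ embeds in $L^2(\Aalg_X, \varphi)$.

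\begin{Notation}
Let $Q_1, Q_2, \dots$ be the orthonormal polynomials of $\nu$, with $\deg Q_k = k-1$; the list is finite if $\nu$ has finite support. The processes $\hat{Y}_k(I) = X(\chf{I} Q_k)$ are the orthonormalized diagonal measures. For a multi-index $\vec{u}$ of length $\abs{\vec{u}} = n$, put $Q_{\vec{u}} = Q_{u(1)} \otimes \dots \otimes Q_{u(n)}$. Grouping the time variables together, we have
\begin{equation}
\label{Eq:Sum}
\mc{H}^{\otimes n} = \bigoplus_{\abs{\vec{u}} = n} L^2(\R_+^n) \otimes Q_{\vec{u}},
\end{equation}
an orthogonal sum for $\ip{\cdot}{\cdot}_0$.
\end{Notation}

The multiple integral of $F = \chf{I_1 \times \dots \times I_n}$, for pairwise disjoint $I_j$, is by definition the product $\hat{Y}_{u(1)}(I_1) \cdots \hat{Y}_{u(n)}(I_n)$. By Lemma~\ref{Lemma:Local},
\begin{equation}
\label{Eq:Integral}
\Bigl( \int F \,d\hat{Y}_{u(1)} \cdots d\hat{Y}_{u(n)} \Bigr) \Omega = F \otimes Q_{\vec{u}} .
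\end{equation}
So the integral extends uniquely to a bounded linear map from $L^2(\R_+^n)$ to $L^2(\Aalg_X, \varphi)$, still given by \eqref{Eq:Integral}. For $n=0$ it is a scalar. The space of kernels $L^2_q(\R_+^n)$ used in \cite{Ans} is $L^2(\R_+)^{\otimes n}$ with its equivalent $q$-norm.

\begin{Thm}
\label{Thm:Chaos}
Each $A \in L^2(\Aalg_X, \varphi)$ can be written in exactly one way as
\begin{equation}
\label{Eq:Chaos}
A = \sum_{n=0}^\infty \sum_{\abs{\vec{u}} = n} \int F_{\vec{u}} \,d\hat{Y}_{u(1)} \cdots d\hat{Y}_{u(n)}, \qquad F_{\vec{u}} \in L^2(\R_+^n),
\end{equation}
and then
\begin{equation}
\label{Eq:Norm}
\norm{A}_2^2 = \sum_{n=0}^\infty \Bigl( \sum_{\abs{\vec{u}} = n} \sum_{\sigma \in \Sym(n)} q^{i(\sigma)} \ip{F_{\vec{u} \circ \sigma}}{U_\sigma F_{\vec{u}}}_0 \Bigr).
\end{equation}
Conversely, a series \eqref{Eq:Chaos} converges if and only if $\sum_{\abs{\vec{u}} = n} \norm{F_{\vec{u}}}_0^2$ is finite for each $n$ and the right-hand side of \eqref{Eq:Norm} is finite. Two terms of \eqref{Eq:Chaos} are orthogonal whenever their multi-indices are not rearrangements of each other.
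\end{Thm}

\begin{proof}
By \eqref{Eq:Integral} and the equivalence of the norms on $\mc{H}^{\otimes n}$, equation \eqref{Eq:Chaos} says exactly that $\sum_{\abs{\vec{u}} = n} F_{\vec{u}} \otimes Q_{\vec{u}}$ is the decomposition \eqref{Eq:Sum} of the $n$th component $\zeta_n$ of $A\Omega$. This gives existence and uniqueness. A sequence $\zeta_n \in \mc{H}^{\otimes n}$ defines a vector of $\Fq$ if and only if $\sum_n \ip{\zeta_n}{P_n \zeta_n}_0$ is finite, and this sum is its squared norm. The remaining assertions now follow from $U_\sigma(F \otimes Q_{\vec{u}}) = U_\sigma F \otimes Q_{\vec{u} \circ \sigma}$.
\end{proof}

\begin{Ex}
\label{Ex:Cross}
If $q=0$ or $\nu$ is a point mass, \eqref{Eq:Norm} is the formula $\norm{A}_2^2 = \sum \norm{F_{\vec{u}}}_q^2$ of \cite{Ans}. In every other case that formula fails. Take $I = [0,1)$, $J = [1,2)$ and
\[
A = \hat{Y}_1(I) \hat{Y}_2(J) + \hat{Y}_2(J) \hat{Y}_1(I).
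\]
There are two non-zero kernels, each of norm $1$ for both inner products. But $A\Omega = f \otimes g + g \otimes f$ with $f, g$ orthonormal, so $\norm{A}_2^2 = 2 + 2q$.
\end{Ex}

\begin{Remark}[Unbounded and classical processes]
The same proof covers the extensions in \cite[Remarks~17--18]{Ans}. Let $-1 < q \leq 1$. Assume only that $\nu$ has all moments and that polynomials are dense in $L^2(\nu)$, as happens when its moment generating function is finite near $0$. Let $V_m \subset L^2(\nu)$ be the polynomials of degree at most $m$, and give $\mc{E}_m = \bigoplus_{n \leq m} (L^2(\R_+) \otimes V_m)^{\otimes n}$ the $0$-norm. Each $X(I)$ maps $\mc{E}_m$ boundedly into $\mc{E}_{m+1}$. So the proof of Proposition~\ref{Prop:Cyclic} applies to the invariant subspace
\[
K = \bigcup_m \overline{\Aalg_X \Omega \cap \mc{E}_m}.
\]
Since $\norm{\cdot}_q \leq \sqrt{m!} \norm{\cdot}_0$ on $\mc{E}_m$, the vacuum is cyclic. For $\abs{q} < 1$, Theorem~\ref{Thm:Chaos} follows as before. For $q=1$, tensor factors can be permuted modulo null vectors, so one restricts to kernels supported in $t_1 > \dots > t_n$. For these, only the identity permutation contributes to \eqref{Eq:Norm}, and we obtain the Fock space form of the orthogonal expansion of \cite{NS}.
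\end{Remark}

\section{Traces on the von Neumann algebra}

Write $e_s = \chf{[s,s+1)}$. These are unit vectors, and the operators $X(e_s)$ are bounded uniformly in $s$. The vectors that avoid $[s,\infty)$ for some $s$ are dense in $\Fq$.

\begin{Thm}
\label{Thm:Trace}
Let $q \neq 0$ and $\nu \neq \delta_0$. Then neither $\mc{A}_X$ nor $\mc{A}_{X,\Delta}$ has a normal tracial state. In particular, both algebras are infinite.
\end{Thm}

\begin{proof}
Put $e = e_s$, $f = e_{s+1}$, $A = X(e)$, $B = X(f)$, and consider the commutator
\[
C_s = [A, A^2BAB] = A^3BAB - A^2BABA .
\]
From the definitions,
\begin{gather*}
A^2 \Omega = e \otimes e + xe + \Omega, \qquad AB\Omega = e \otimes f, \\
ABA\Omega = e \otimes f \otimes e + q\, (xe) \otimes f + q f .
\end{gather*}
By Lemma~\ref{Lemma:Local}, $BA^k\Omega = a^\ast(f) A^k \Omega$. Therefore
\begin{align*}
\state{A^3BAB} &= \ip{A^3\Omega}{a(f) AB\Omega}_q = q \ip{A^3\Omega}{A\Omega}_q = q \ip{A^2\Omega}{e \otimes e + xe + \Omega}_q, \\
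\state{A^2BABA} &= \ip{A^2\Omega}{a(f) ABA\Omega}_q = q \ip{A^2\Omega}{e \otimes e + q\, xe + \Omega}_q .
\end{align*}
Subtracting, $\state{C_s} = c$, where $c = q(1-q) \int x^2 \,d\nu \neq 0$.

By Lemma~\ref{Lemma:Local} again, $\ip{\xi}{C_s \eta}_q = c \ip{\xi}{\eta}_q$ as soon as $\xi$ and $\eta$ avoid $[s,\infty)$. The $C_s$ are uniformly bounded, so $C_s \to c\, \id$ $\sigma$-weakly as $s \to \infty$. A normal tracial state $\tau$ would give $c = \lim \tau[C_s] = 0$.
\end{proof}

The other half of the dichotomy in \cite{Ans} is quoted there as known; for the $q$-Brownian motion it is \cite[Theorem~2.10]{BKS}. For completeness we include a proof by the standard method of right operators.

\begin{Notation}
Let $\omega(f) = a(f) + a^\ast(f)$. The operator $S$ that reverses the order of the tensor factors commutes with each $P_n$, so it is a self-adjoint unitary on $\Fq$. Put $X^r(g) = S X(g) S$ and $\omega^r(g) = S \omega(g) S$. The right creation operator $b^\ast(g) \eta = \eta \otimes g$ commutes with $a^\ast(f)$, and $[a(f), b^\ast(g)] = q^n \ip{f}{g}$ on $\mc{H}^{\otimes n}$. These relations and their adjoints give
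\begin{equation}
\label{Eq:Commute}
[\omega(f), \omega^r(g)] = 0 \qquad \text{for real } f, g \in \mc{H}.
\end{equation}
\end{Notation}

\begin{Prop}
\label{Prop:Finite}
If $q=0$ or $\nu = \delta_0$, then $\mc{A}_X$ and $\mc{A}_{X,\Delta}$ are $\mathrm{II}_1$-factors, whose unique tracial state is $\varphi$.
\end{Prop}

\begin{proof}
First, $X(f)$ commutes with $X^r(g)$. For $\nu = \delta_0$ this is \eqref{Eq:Commute}. For $q=0$, the product in either order sends $h_1 \otimes \dots \otimes h_n$, $n \geq 2$, to $(X(f) h_1) \otimes \dots \otimes (X^r(g) h_n)$. It sends $\Omega$ to $f \otimes g + xfg + \ip{f}{g} \Omega$, and $h \in \mc{H}$ to
\[
f \otimes h \otimes g + xfh \otimes g + f \otimes xgh + x^2 fgh + \ip{f}{h} g + \ip{g}{h} f + \ip{xfg}{h} \Omega .
\]

Let $\mc{M}$ be either algebra. Since $\Omega$ is cyclic for $S\mc{M}S \subset \mc{M}'$, the state $\varphi$ is faithful on $\mc{M}$. Since $X^r(g)\Omega = X(g)\Omega$, we have $ZX(g)\Omega = X^r(g) Z\Omega$ for $Z \in \mc{M}$. Pairing with $\Omega$ gives $\state{ZX(g)} = \state{X(g)Z}$, so $\varphi$ is a trace. Finally, for every $\zeta = \sum \zeta_n \in \Fq$,
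\[
\lim_{s \to \infty} \norm{X(e_s)\zeta - X^r(e_s)\zeta}_q^2 = 2 \sum_n (1 - q^n) \norm{\zeta_n}_q^2 .
\]
Indeed, if $\zeta$ avoids $[s,\infty)$ then the vector on the left is $e_s \otimes \zeta - \zeta \otimes e_s$, which has this squared norm; the general case follows by density. If $Z$ is central and $\zeta = Z\Omega$, the left-hand side is zero. So $Z\Omega \in \mathbb{C}\Omega$, and $Z$ is a scalar. Thus $\mc{M}$ is an infinite-dimensional finite factor.
\end{proof}

\appendix

\section{The type of the von Neumann algebra}

\begin{Prop}
Let $q \neq 0$ and $\nu \neq \delta_0$. Then $\mc{M} = \mc{A}_{X,\Delta}$ contains $p(xf)$ for all $f \in \mc{D}$, so $\Omega$ is not separating for it. If $\nu(\{0\}) = 0$, then $\mc{M}$ consists of all bounded operators on $\Fq$. Otherwise it is a factor of type $\mathrm{II}_\infty$.
\end{Prop}

\begin{proof}
We begin with the limit used in \cite[Theorem~2.10]{BKS}. If $\xi$, $\eta$ and $f \in \mc{D}$ avoid $[s,\infty)$, then
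\begin{align*}
\ip{\xi}{X(e_s) X(f) X(e_s) \eta}_q
&= \ip{\xi}{a(e_s) X(f) (e_s \otimes \eta)}_q \\
&= \ip{\xi}{\bigl( q\, \omega(f) + q^2 p(xf) \bigr) \eta}_q .
\end{align*}
The gauge term gains $q$ twice: once when a factor of $\eta$ is moved in front of $e_s$, and once when $e_s$ is deleted from the second place. Letting $s \to \infty$, we get $q\, \omega(f) + q^2 p(xf) \in \mc{M}$. Also $\omega(f) + p(xf) \in \mc{M}$ and $q \neq q^2$, so $\mc{M}$ contains $p(xf)$ and $\omega(f)$. By continuity it contains $\omega(h)$ for all real $h \in \mc{H}$.

Let $\mc{G} \subset \mc{H}$ consist of the functions supported on $x = 0$, and let $L$ be the closed span of $\mc{M}' \mc{F}_q(\mc{G})$. We claim that $L = \mc{F}_q(\mc{G})$. The space $\mc{F}_q(\mc{G})$ is annihilated by every $p(xf)$ and is invariant under $\omega(g)$ for real $g \in \mc{G}$. Hence the same holds for $L$. By \eqref{Eq:P}, for $\zeta \in L$, $h \in \mc{H}$ and $\eta \in \mc{H}^{\otimes (n-1)}$,
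\[
\ip{xfh \otimes \eta}{\zeta}_q = \ip{h \otimes P_{n-1} \eta}{p(xf) \zeta_n}_0 = 0 .
\]
The functions $xfh$ are total in $\mc{G}^\perp$, so $L^\perp$ contains all elementary tensors with first factor in $\mc{G}^\perp$. Now consider the elementary tensors with real factors, each in $\mc{G}$ or $\mc{G}^\perp$, and at least one in $\mc{G}^\perp$. All of them lie in $L^\perp$, by induction on the length and the identity $g \otimes \eta = \omega(g)\eta - a(g)\eta$ for $g \in \mc{G}$. They are total in $\mc{F}_q(\mc{G})^\perp$, which proves the claim.

Restriction to $L$ is a normal representation of $\mc{M}'$. It is faithful, because $\Omega \in L$ is cyclic for $\mc{M}$. If $\nu(\{0\}) = 0$, then $L = \mathbb{C}\Omega$, and so $\mc{M}' = \mathbb{C}\,\id$.

Otherwise $\mc{G} \cong L^2(\R_+)$. By Proposition~\ref{Prop:Finite}, the operators $\omega(g)|_L$, for real $g \in \mc{G}$, generate a $\mathrm{II}_1$-factor $\mc{N}$ with cyclic trace vector $\Omega$. By the commutation theorem for traces, $\mc{N}'$ is the $\mathrm{II}_1$-factor generated by the right multiplications $\omega^r(g)|_L$. Clearly $\mc{M}'|_L \subset \mc{N}'$. On the other hand, $xfg = 0$ for $g \in \mc{G}$, so $p(xf)$ commutes with $b^\ast(g)$ and hence with its adjoint. Together with \eqref{Eq:Commute}, this gives $\omega^r(g) \in \mc{M}'$. Therefore $\mc{M}' \cong \mc{N}'$, and $\mc{M}$ is a factor of type $\mathrm{II}$. It is infinite by Theorem~\ref{Thm:Trace}.
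\end{proof}

\end{document}
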